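\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:coherent}}
\newtheorem*{introC}{Theorem \ref{thm:three}}
\newtheorem*{introD}{Theorem \ref{thm:four}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mF}{\mathfrak{F}}
\newcommand{\mG}{\mathfrak{G}}
\newcommand{\mS}{\mathfrak{S}}
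\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sS}{\mathsf{s}\mathcal{S}}
\newcommand{\PB}{\mathit{PB}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title{Spaces of pasting composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the space of composites of every $2$-cell generated by an arbitrary $2$-computad. It is aspherical, its fundamental group is assembled from braid groups, and it is contractible exactly when no region of the string diagram contains two floating components. Hence the $(\infty,2)$-categorical pasting theorem holds for a computad if and only if it generates no nontrivial endomorphism of an identity $1$-cell. We then disprove Henry's conjecture on non-unital computads in dimension $3$, and realize every sphere of positive dimension as the space of composites of a regular pasting diagram of dimension $4$. Both dimensions are the least possible.
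\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Power \cite{Pow90} proved that a planar arrangement of $2$-cells in a $2$-category has a single composite, however one cuts it into whiskered cells. Hackney, Ozornova, Riehl, and Rovelli \cite{HORR23} and, independently, Columbus \cite{Col17} lifted this result to $(\infty,2)$-categories. These theorems concern \emph{pasting schemes}, whose $2$-cells have nonempty source and target paths. This excludes units and counits, unless identity edges are inserted by hand. Some hypothesis is needed: two endomorphisms of an identity $1$-cell can be moved around one another, as in the Eckmann--Hilton argument, and in an $(\infty,2)$-category the resulting loop may be essential.

In this paper we determine exactly what happens in dimension $2$ when no hypothesis is made, and we show that the expected pasting theorems in higher dimensions are false.

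An $n$-computad, or polygraph, $\cP$ generates a strict $n$-category $\mF\cP$. Attaching the same cells by homotopy pushouts gives an $(\infty,n)$-category $\mG\cP$ and a comparison map $\mG\cP\to\mF\cP$; see \S\ref{ssec:free} for details. A $\cP$-shaped diagram in an $(\infty,n)$-category $\cC$ is a functor $\mG\cP\to\cC$. The \textbf{space of composites} $\Comp(\mu)$ of an $n$-cell $\mu$ of $\mF\cP$ is the fiber of the comparison map over $\mu$. By the Yoneda lemma, it parametrizes the natural ways of composing $\cP$-shaped diagrams that reduce to $\mu$ in strict $n$-categories. We call $\cP$ \textbf{coherent} if the comparison map is an equivalence. In that case every $\cP$-shaped diagram has a contractible space of extensions to $\mF\cP$. The main theorem of \cite{HORR23} says that pasting schemes are coherent.

\subsection{Pasting in an \texorpdfstring{$(\infty,2)$}{(infinity,2)}-category}

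Draw a $2$-cell as a string diagram in a square. A component of the diagram is \emph{floating} if it is not connected to the boundary. The diagram cuts the square into regions, and we write $k_R$ for the number of floating components that are immediately surrounded by the region $R$. Let $B_N$ and $\PB_N$ be the braid group and the pure braid group on $N$ strands.

\begin{introA}
Let $\cP$ be any $2$-computad and $\mu$ a $2$-cell of $\mF\cP$ whose string diagram has $N$ vertices. Then $\Comp(\mu)$ is a $K(\pi,1)$ for a subgroup $\pi\subset B_N$ with
\[\pi\cap\PB_N\cong\prod_R\PB_{k_R}.\]
It is contractible if and only if $k_R\le1$ for every region $R$.
\end{introA}

The whole group $\pi$ is an iterated semidirect product of braid groups, which we identify in Proposition \ref{prop:wreath}. A \textbf{scalar} is a $2$-cell from an identity $1$-cell to itself. The theorem shows that the Eckmann--Hilton loop is the only obstruction to coherence:

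\begin{introB}
A $2$-computad $\cP$ is coherent if and only if every scalar of $\mF\cP$ is an identity.
\end{introB}

The proof has three steps. In \S\ref{sec:cubes} we model $\Comp(\mu)$ by a category of ways to cut $\mu$ into horizontal layers. In \S\ref{sec:braids} we observe that the positive braid monoid acts partially on these layerings, and we use least common multiples to prove asphericity. In \S\ref{sec:main} we compute the fundamental group by planar topology.

\subsection{Pasting in higher dimensions}

A computad is \textbf{non-unital} if no generator has an identity as its source or target. Campion \cite{Cam23} records a conjecture of Henry, from the program of \cite{Hen18,Hen19}, that every non-unital computad is coherent. This holds in dimension $2$ and fails in the next dimension.

\begin{introC}
There is a non-unital $3$-computad with a $3$-cell $\mu$ such that $\Comp(\mu)\simeq S^1$.
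\end{introC}

The natural repair is to ask for \emph{regular} computads \cite{Hen18}, in which the boundary of each generator is a sphere divided into two hemispheres. Chanavat \cite{Cha26} proved that regular $3$-computads are coherent. We show that this cannot be improved, even for a single pasting diagram, that is, a \emph{molecule} in the sense of Hadzihasanovic \cite{Had24}.

\begin{introD}
For each $m\ge3$ there is a regular $4$-computad $\cP_m$, which is a molecule and a torsion-free complex, that has a unique strict composite $\mu$ and satisfies $\Comp(\mu)\simeq S^{m-2}$.
\end{introD}

Thus the asphericity seen in dimension $2$ is also lost. Both examples are computed in \S\ref{sec:failure}, using Corollary \ref{cor:coherent} as input. We do not classify the coherent computads of dimension $3$ or more, and we make no claim about Simpson's conjecture, which motivated Henry's program.

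\subsection{Related work}

The most general pasting theorems we know are those of Campion \cite{Cam23}, stated for Forest's torsion-free complexes \cite{For22}, and Chanavat \cite{Cha26}, for directed complexes with frame-acyclic molecules. Neither allows identity sources or targets. Theorem \ref{thm:four} contradicts the first of these in the generality in which it is stated, but is consistent with the second; see Remark \ref{rmk:campion}. Our proofs use neither. We invoke \cite{Cha26} only to know that dimension $4$ is optimal.

Our examples have antecedents. Henry \cite{Hen18,Hen19} found that whiskering and horizontal composition produce non-unital pasting diagrams whose geometric realizations are not contractible. Forest \cite{For22} showed that two cells interlocked in a cycle can destroy the uniqueness of strict composites, and uniqueness is also known to fail for molecules of dimension $4$ \cite{Cha25}. We use longer cycles, which leave the strict composite unique and create higher homotopy.

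In dimension $2$, the components of our spaces are the isotopy classes of Joyal and Street \cite{JS91}. Delpeuch and Vicary \cite{DV22} oriented the interchange moves as we do, proved convergence for connected diagrams, and solved the word problem in general. Lemma \ref{lem:boxes} is close to their analysis of disconnected diagrams. A braid-type coherence result for interchangers in Gray categories, which concerns the level of fundamental groupoids, is stated by Schelstraete \cite[Appendix A]{Sch24}. The cube complex that we use is the Squier complex of the theory of diagram groups \cite{GS97}. Categories of cube chains are due to Ziemia\'nski \cite{Zie20}, and Paliga and Ziemia\'nski \cite{PZ21} computed the case that corresponds to a single generating scalar. The argument of \S\ref{sec:braids} adapts ideas of Garside \cite{Gar69}, Deligne \cite{Del72}, and Salvetti \cite{Sal87} to a partial action.

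\section{Computads and cube chains}\label{sec:cubes}

This section reduces the calculation of spaces of composites to combinatorics. We fix definitions in \S\ref{ssec:free}, describe the $\infty$-category generated by a precubical set in \S\ref{ssec:chains}, and show in \S\ref{ssec:top} how to attach cells of top dimension. Composites are written in diagrammatic order.

\subsection{Free weak categories}\label{ssec:free}

For a presentable cartesian closed $\infty$-category $\cV$, let $\Cat(\cV)$ be the $\infty$-category of categorical algebras in $\cV$. These are $\cV$-enriched $\infty$-categories with a space of objects and no completeness condition. It is again presentable and cartesian closed, so we may form the iterates $\Cat^n(\cV)$. We use the following facts from \cite[\S4]{GH15}.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} A functor $f\colon\cV\to\cV'$ preserving colimits and finite products induces a functor $f_*\colon\Cat(\cV)\to\Cat(\cV')$ with the same properties. It keeps the space of objects and applies $f$ to the homs.
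\item\label{E2} The suspension $\Sigma\colon\cV\to\Cat(\cV)$, which sends $X$ to the category with two objects and hom $X$ from the first to the second, preserves pushouts and commutes with the functors $f_*$.
\item If $\cS$ is the $\infty$-category of spaces, then $\Cat(\cS)$ is that of Segal spaces.
\end{enumerate}

The objects of $\Cat^n(\cS)$ are the \emph{flagged} $(\infty,n)$-categories \cite{AF18,Hau18}. Strict $n$-categories form the full subcategory of objects whose spaces of cells are all discrete. The $n$-cell and its boundary are $C_n=\Sigma^n(*)$ and $\partial C_n=\Sigma^n(\varnothing)$.

\begin{defn}
Every $0$-computad is coherent. Let $\cP$ be an $n$-computad whose skeleton $\cP_{\le n-1}$ is coherent. Define $\mG\cP$ to be the pushout in $\Cat^n(\cS)$ of
\[\mF\cP_{\le n-1}\longleftarrow\coprod\partial C_n\longrightarrow\coprod C_n,\]
with one summand for each $n$-generator. We say that $\cP$ is \textbf{coherent} if $\mG\cP\to\mF\cP$ is an equivalence. For an $n$-cell $\mu$ of $\mF\cP$, we write $\Comp(\mu)$ for the fiber over $\mu$ of the induced map on spaces of $n$-cells.
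\end{defn}

Coherent computads are called \emph{homotopy polygraphs} in \cite{Cha26}. Completion, which passes from flagged to ordinary $(\infty,n)$-categories, preserves colimits, fixes the gaunt categories $\mF\cP$, and does not change the space of $n$-cells with a given boundary. So both our positive and our negative results hold for ordinary $(\infty,n)$-categories. For a pasting scheme, $\mG\cP$ is the homotopy colimit considered in \cite[\S4.4]{HORR23}.

\subsection{Cube chains}\label{ssec:chains}

Write $\sS$ for simplicial spaces and $L\colon\sS\to\Cat(\cS)$ for the localization onto Segal spaces. It preserves finite products \cite[Theorem 7.1]{Rez01}. It does not change the space of vertices, since $0$-coskeleta are Segal spaces. If $X$ is a simplicial set, the mapping spaces of $LX$ are those of the $\infty$-category presented by $X$, and so are computed by the simplicial category $\mathfrak{C}X$ \cite{Rez01,JT07,Lur09}.

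A \textbf{precubical set} $K$ has sets $K_k$ of $k$-cubes and face maps, but no degeneracies. Its \textbf{triangulation} $\tr K$ is obtained by gluing copies of $(\Delta^1)^k$. An $n$-simplex of $\tr K$ is a cube of some dimension $k$ together with $k$ nonconstant monotone maps $[n]\to[1]$.

\begin{defn}
A \textbf{cube chain} from a vertex $p$ to a vertex $q$ is a finite sequence of cubes of positive dimension leading from $p$ to $q$, in which the final vertex of each cube is the initial vertex of the next. An ordered partition of the coordinates of a cube into nonempty blocks cuts that cube into a chain of faces, by raising the blocks from $0$ to $1$ in turn. In the category $\Ch_K(p,q)$ of cube chains, a morphism $c'\to c$ is a choice of ordered partition for each cube of $c$ that cuts $c$ into $c'$.
\end{defn}

The ordered partitions of a $k$-element set are the faces of the permutohedron of dimension $k-1$. So each slice of $\Ch_K(p,q)$ is the face poset of a product of permutohedra. The next lemma is a cubical form of the necklace theorem of Dugger and Spivak \cite{DS11}; compare also \cite{Zie20,Gau22}.

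\begin{lem}\label{lem:chains}
The mapping space from $p$ to $q$ in $L(\tr K)$ is equivalent to the classifying space of $\Ch_K(p,q)$, naturally in $K$.
\end{lem}

\begin{proof}
Concatenation makes the nerves of the categories $\Ch_K(p,q)$ into the homs of a simplicial category $\mathfrak{R}K$. An $n$-arrow is a chain with $n$ successive refinements, so it factors uniquely into $n$-arrows whose coarsest chain is a single cube. Thus the category of $n$-arrows is free on a graph with vertices $K_0$ and edges $\coprod_{k\ge1}K_k\times O_{k,n}$, where the sets $O_{k,n}$ do not depend on $K$. Degeneracies preserve these generators. It follows that $\mathfrak{R}$ preserves colimits and takes monomorphisms to inclusions of simplicial subcomputads, which are cofibrations in the Bergner model structure. The functor $\mathfrak{C}\circ\tr$ also preserves colimits and takes monomorphisms to cofibrations.

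The cubes of $K$ form a direct category, and the latching maps of the tautological diagram on it are the inclusions $\partial\square^k\to\square^k$. Both functors therefore send $K$ to the homotopy colimit of their values on its cubes. Finally, there are natural Dwyer--Kan equivalences
\[\mathfrak{R}\square^k\longrightarrow[1]^k\longleftarrow\mathfrak{C}(\Delta^1)^k.\]
The first is an equivalence because, for $p\le q$, the category $\Ch_{\square^k}(p,q)$ has a terminal object.
\end{proof}

If $K$ is a graph, the categories of cube chains are discrete sets of paths. We recover the familiar fact that every $1$-computad is coherent.

\subsection{Attaching cells of top dimension}\label{ssec:top}

Let $\cP$ be an $(n+1)$-computad, with $n\ge1$. Form an $n$-computad $\cP_{[k]}$ by adjoining to $\cP_{\le n}$ an $n$-generator $\alpha_\theta$, parallel to $\dom\alpha$ and $\cod\alpha$, for each $(n+1)$-generator $\alpha$ and each nonconstant monotone map $\theta\colon[k]\to[1]$. If $\theta$ is constant at $0$ or $1$, let $\alpha_\theta$ mean $\dom\alpha$ or $\cod\alpha$ respectively. Precomposition of $\theta$ makes $k\mapsto\mF\cP_{[k]}$ a simplicial strict $n$-category.

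For parallel $(n-1)$-cells $u,v$, let $\mS\cP(u,v)$ be the simplicial set whose $k$-simplices are the $n$-cells $u\to v$ of $\mF\cP_{[k]}$. When $n=1$ these are the homs of the simplicial category studied in \cite{HORR23}.

\begin{prop}\label{prop:top}
Suppose that every $\cP_{[k]}$ is coherent. Then $\mG\cP\to\mF\cP$ is an equivalence on cells of dimension at most $n$, and
\[\mG\cP(u,v)\simeq L\,\mS\cP(u,v)\]
for all parallel $(n-1)$-cells $u,v$. The $(n+1)$-cells $\mu$ of $\mF\cP$ correspond to the components of the mapping spaces of these Segal spaces, and $\Comp(\mu)$ is the component corresponding to $\mu$. In particular, $\cP$ is coherent if and only if all these components are contractible.
\end{prop}

\begin{proof}
The functors $\mathrm{const}\colon\cS\to\sS$, $\mathrm{ev}_k\colon\sS\to\cS$, and $L$ all satisfy the hypotheses of \ref{E1}. Let $\cD$ be the pushout in $\Cat^n(\sS)$ of
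\[\mathrm{const}_*\mF\cP_{\le n}\longleftarrow\coprod_\alpha\Sigma^n\partial\Delta^1\longrightarrow\coprod_\alpha\Sigma^n\Delta^1.\]
By \ref{E1} and \ref{E2}, we have $L_*\cD\simeq\mG\cP$. For the same reason, $(\mathrm{ev}_k)_*\cD$ is obtained from $\mF\cP_{\le n}$ by attaching one $n$-cell for each $\alpha$ and each element of $(\Delta^1)_k\setminus(\partial\Delta^1)_k$. Since $\cP_{\le n}=\cP_{[0]}$ and $\cP_{[k]}$ are coherent, the result is $\mF\cP_{[k]}$. So $\cD$ has the same cells as $\mF\cP$ below dimension $n$, and its innermost homs are the simplicial sets $\mS\cP(u,v)$. Applying $L$ to these homs proves the first claim.

Now replace each space of $(n+1)$-cells of $\mG\cP$ by its set of components. All spaces of cells become discrete, so the result is a strict $(n+1)$-category. It has the same maps to strict $(n+1)$-categories as $\mG\cP$, and hence it is $\mF\cP$.
\end{proof}

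\section{Layered diagrams and braids}\label{sec:braids}

Fix a $2$-computad $\cP$. In \S\ref{ssec:action} we describe its cube chains by means of a partial action of the positive braid monoid, and in \S\ref{ssec:aspherical} we deduce that its spaces of composites are aspherical.

\subsection{A partial action of positive braids}\label{ssec:action}

Each $\cP_{[k]}$ is a graph, so Proposition \ref{prop:top} applies. A path in $\cP_{[k]}$ is a word in the edges of $\cP$ and the generators $\alpha_\theta$. Hence $\mS\cP(u,v)=\tr K$, where the $k$-cubes of $K$ are the horizontally composable words
\[w_0\,\alpha_1\,w_1\cdots\alpha_k\,w_k\]
from $u$ to $v$. Here the $w_i$ are paths, the $\alpha_i$ are $2$-generators, and the faces replace an $\alpha_i$ by its source or target. By Lemma \ref{lem:chains}, $\Comp(\mu)$ is the classifying space of the connected category $\Ch(\mu)$ of cube chains whose vertical composite is $\mu$. The total dimension $N$ of such a chain depends only on $\mu$.

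A chain of $1$-cubes is a \textbf{generic diagram}. It is a vertically composable sequence $x=(u_i\alpha_iv_i)_{i=1}^N$ of whiskered generators. Let $\ell_i$, $s_i$, $t_i$ be the lengths of the paths $u_i$, $\dom\alpha_i$, $\cod\alpha_i$. If
\[\ell_i+t_i\le\ell_{i+1},\]
then $u_{i+1}=u_i\cod(\alpha_i)w$ for a unique path $w$. The terms $i$ and $i+1$ then arise from the square $u_i\alpha_iw\alpha_{i+1}v_{i+1}$ by applying its left generator first. In this case we say that $x\cdot\sigma_i$ is \textbf{defined}, and we let it be the diagram in which the right generator is applied first. This replaces
\[(\ell_i,\alpha_i),\ (\ell_{i+1},\alpha_{i+1})\qquad\text{by}\qquad(\ell_{i+1}-t_i+s_i,\alpha_{i+1}),\ (\ell_i,\alpha_i).\]
We call this operation and its inverse \textbf{moves}.

Let $B_N^+$ be the monoid with generators $\sigma_1,\dots,\sigma_{N-1}$ and the braid relations. Recall from \cite{Gar69,Del72} that it embeds in $B_N$ and that any two elements have a least common right multiple $\beta\vee\gamma$. Each permutation $w$ has a positive lift $\underline{w}\in B_N^+$, given by any reduced word. For $J\subset\{1,\dots,N-1\}$, let $W_J$ be the subgroup generated by the transpositions $(i,i+1)$ with $i\in J$. The lift $\Delta_J$ of its longest element is $\bigvee_{i\in J}\sigma_i$, and it has every $\underline{w}$ with $w\in W_J$ as a prefix.

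From a chain $c$ we obtain a generic diagram $x$ by applying the generators in each cube from left to right. Let $J$ be the set of $i$ such that the terms $i$ and $i+1$ of $x$ come from the same cube.

\begin{lem}\label{lem:action}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:pairs} This identifies chains with pairs $(x,J)$ such that $x\cdot\sigma_i$ is defined for all $i\in J$. The morphisms into $(x,J)$ are indexed by subsets $J'\subset J$ and elements $w\in W_J$ of minimal length in $wW_{J'}$. The source of such a morphism is $(x\cdot\underline{w},J')$.
\item\label{it:monoid} For $\beta\in B_N^+$, whether $x\cdot\beta$ is defined, and its value, do not depend on the word that represents $\beta$.
\item\label{it:join} If $x\cdot\beta$ and $x\cdot\gamma$ are defined, then so is $x\cdot(\beta\vee\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{it:pairs}, the equations $u_{i+1}=u_i\cod(\alpha_i)w_i$ for $i\in J$ determine the paths between the generators, and so reconstruct the cubes uniquely. An ordered partition of the generators in each cube is recorded by its block sizes, which give $J'$, and by the permutation $w$ that lists the blocks in order and each block from left to right. Any reduced word for $w$ only exchanges pairs in which the left generator comes first. So it is defined on $x$ and produces this listing.

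For \ref{it:monoid}, distant moves clearly commute. To check the remaining relation we may take $i=1$. If $x\cdot\sigma_1\sigma_2\sigma_1$ is defined, its last move requires
\[(\ell_2-t_1+s_1)+t_2\le\ell_3-t_1+s_1,\]
so $x\cdot\sigma_2$ is defined. If $x\cdot\sigma_2\sigma_1\sigma_2$ is defined, its last move requires $\ell_1+t_1\le\ell_2$, so $x\cdot\sigma_1$ is defined. In either case $(x,\{1,2\})$ is a chain. Both words are then defined, and both apply the generators of its $3$-cube from right to left.

We prove \ref{it:join} for all $x$ by induction on the length of $\beta\vee\gamma$. We may assume that $\beta$ begins with some $\sigma_i$ and $\gamma$ with some $\sigma_j$. Put $\delta=\sigma_i\vee\sigma_j$, which is a prefix of $\beta\vee\gamma$. By \ref{it:pairs}, $x\cdot\delta$ is defined. The inductive hypothesis at $x\cdot\sigma_i$, applied to $\sigma_i^{-1}\beta$ and $\sigma_i^{-1}\delta$, shows that $x\cdot(\beta\vee\delta)$ is defined. Likewise $x\cdot(\gamma\vee\delta)$ is defined. Now apply the hypothesis at $x\cdot\delta$ to $\delta^{-1}(\beta\vee\delta)$ and $\delta^{-1}(\gamma\vee\delta)$.
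\end{proof}

\subsection{Asphericity}\label{ssec:aspherical}

When morphisms of $\Ch(\mu)$ are composed, the permutations in Lemma \ref{lem:action}\ref{it:pairs} multiply and their lengths add. So the labels $\underline{w}$ define a homomorphism $\pi_1\Comp(\mu)\to B_N$.

\begin{prop}\label{prop:aspherical}
The space $\Comp(\mu)$ is aspherical, and $\pi_1\Comp(\mu)\to B_N$ is injective.
\end{prop}

\begin{proof}
Consider the covering of $\Ch(\mu)$ with objects $(x,J,g)$, for $g\in B_N$, and morphisms $(x\cdot\underline{w},J',g\underline{w})\to(x,J,g)$. It suffices to show that each of its components is contractible.

Since $\underline{w}$ determines $w$, this covering is a poset. Its principal lower sets are face posets of products of permutohedra, so it is the face poset of a regular CW complex $X$. The vertices of $X$ are the pairs $y=(x,g)$. Put $y\cdot\beta=(x\cdot\beta,g\beta)$ when this is defined, and write $y\le z$ if $z=y\cdot\beta$ for some $\beta\in B_N^+$, which is then unique. The cell $(y,J)$ has dimension $|J|$, least vertex $y$, and greatest vertex $y\cdot\Delta_J$.

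By Lemma \ref{lem:action}\ref{it:join} and induction along an edge path, any two vertices in one component have a common upper bound. That component is therefore the directed union of the subcomplexes $X_z$, where $X_z$ consists of the cells all of whose vertices are $\le z$. We show that $X_z$ is contractible.

If $y\cdot\beta=z$, call the length of $\beta$ the depth of $y$. Let $X_z^d$ consist of the cells of $X_z$ whose least vertex has depth at most $d$. Then $X_z^0=\{z\}$. Suppose that $y$ has depth $d\ge1$, and let $J_y$ be the nonempty set of $i$ such that $\sigma_i$ is a prefix of $\beta$. The cell $(y,J)$ belongs to $X_z$ exactly when $\Delta_J$ is a prefix of $\beta$, that is, when $J\subset J_y$. So the cells of $X_z$ with least vertex $y$ are the faces containing $y$ of the single polytope $(y,J_y)$. Its other faces lie in $X_z^{d-1}$. A polytope of positive dimension deformation retracts onto the union of the faces that miss a given vertex. Doing this for all $y$ of depth $d$ retracts $X_z^d$ onto $X_z^{d-1}$, which completes the proof.
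\end{proof}

\section{The homotopy type of a space of \texorpdfstring{$2$}{2}-dimensional composites}\label{sec:main}

It remains to identify the subgroup of $B_N$ supplied by Proposition \ref{prop:aspherical}. We show in \S\ref{ssec:strings} that floating components can be shrunk, and we use this in \S\ref{ssec:pure} to compute the pure braids that occur. The main theorem follows in \S\ref{ssec:theorem}.

\subsection{String diagrams and their floating components}\label{ssec:strings}

We draw a generic diagram in the usual way \cite{JS91} as a piecewise linear graph $\Gamma$ in a square $D$. It has $N$ vertices at decreasing heights. Its wires descend strictly and end at vertices or on the top and bottom of $D$.

Two drawings of one generic diagram differ by an isotopy that preserves the order of the heights. The move $\sigma_i$ is realized by an isotopy in which the vertices $i$ and $i+1$ trade heights, with the left one descending. These isotopies keep all wires descending, and they extend to ambient isotopies that fix $\partial D$. Every loop in $\Comp(\mu)$ is homotopic to a sequence of moves, and its image in $B_N$ is the braid traced out by the vertices.

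\begin{defn}
Let $\Gamma^+=\Gamma\cup\partial D$. A \textbf{floating component} is a component of $\Gamma^+$ that does not contain $\partial D$. A \textbf{region} is a component of $D\setminus\Gamma^+$. Each region $R$ is an open disc $\hat R$ with a number $k_R\ge0$ of holes, and its outer boundary lies in a single component of $\Gamma^+$. Each hole is occupied by a floating component $A$ together with everything that $A$ encloses. We denote this subdiagram by $\hat A$ and say that $A$ \textbf{floats in} $R$.
\end{defn}

Since $\Ch(\mu)$ is connected, these data depend only on $\mu$, up to isotopy.

Suppose that the vertices of $\hat A$ are consecutive in height. As $A$ is connected, every other wire at those heights passes entirely to its left or entirely to its right. Thus $\hat A$ is a whiskered scalar and can be drawn in an arbitrarily small box. A small box, and in particular an isolated vertex, can be carried by moves along any path in its region: perturb the path so that only one pair of vertices is level at a time.

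\begin{lem}\label{lem:boxes}
Every generic diagram can be transformed by moves into one in which, for each floating component $A$, the vertices of $\hat A$ are consecutive.
\end{lem}

\begin{proof}
Whiskering by a new edge does not change the available moves, so we may assume that the source of the diagram is nonempty. Then the outer boundary of every region contains a wire. We argue for all computads at once, by induction on the number of vertices plus the number of floating components. If nothing floats, there is nothing to prove.

Suppose first that there is an isolated vertex $z$. Carry it through its region until it is next to a wire $e$ of the outer boundary, and regard $z$ whiskered by $e$ as a new generator $e\Rightarrow e$. This removes one floating component and preserves the vertex set of every other $\hat A$. Moves of the new diagram are moves of the old one, so the inductive hypothesis applies.

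Now suppose that no vertex is isolated. Then some wire joins two vertices. Among all diagrams reachable by moves, and all such wires in them, choose a wire $a\to b$ with the fewest vertices at intermediate heights. We claim that there are none. By minimality, no two vertices in the band from $a$ to $b$ are joined by a wire, except for $a$ and $b$. Two consecutive vertices that are not joined can be exchanged provided that the upper one has an output and the lower one has an input, because those outputs and inputs are then disjoint nonempty intervals of a path.

If some intermediate vertex has an input, take the highest one. The vertices above it in the band are $a$ and vertices without inputs, so they all have outputs, and it can be moved above $a$. If there are intermediate vertices and none has an input, then the lowest one has an output and can be moved below $b$. Either conclusion contradicts minimality.

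So $a$ and $b$ are consecutive. The outputs of $a$ and the inputs of $b$ are overlapping intervals, and we may regard the composite of $a$ and $b$ as one new generator. This removes a vertex. The only regions that disappear lie between two wires from $a$ to $b$ and contain nothing, so the floating components and their nesting are unchanged. Each move of the new diagram is a sequence of moves of the old one, and the inductive hypothesis again applies.
\end{proof}

\subsection{The pure braids}\label{ssec:pure}

Fix a generic diagram for $\mu$ as basepoint. Let $\pi\subset B_N$ be the fundamental group of $\Comp(\mu)$, and put $\pi^\circ=\pi\cap\PB_N$. Choose one base vertex in each floating component. For each region $R$, forget all strands except those of the base vertices of the components floating in $R$. This defines a homomorphism
\[\rho\colon\pi^\circ\longrightarrow\prod_R\PB_{k_R}.\]

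\begin{prop}\label{prop:pure}
The homomorphism $\rho$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:boxes} we may assume that each $\hat A$ is drawn in a small box. The boxes in a region $R$ can be carried along any pure braid in the disc $\hat R$ while the rest of the diagram stands still. For any other region, the relevant base vertices are either stationary or lie in one box, which is only translated. Hence $\rho$ is surjective.

For injectivity, identify $B_N$ with the mapping class group of $D$ with the vertices as marked points. An element $g\in\pi^\circ$ is represented by the final homeomorphism $\varphi$ of an ambient isotopy as in \S\ref{ssec:strings}. It fixes the vertices and respects the order of their inputs and outputs, so it carries each wire to itself. After an isotopy we may assume that $\varphi$ is the identity on a regular neighborhood of $\Gamma^+$. Then $\varphi$ is a product of commuting homeomorphisms $\varphi_R$, one supported in each region.

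Suppose that $\rho(g)=1$. We show, working from the outside in, that each $\varphi_R$ is isotopic to the identity relative to $\Gamma^+$. Fix $R$. We may assume that $\varphi_{R'}$ is the identity whenever $R$ lies in a hole of $R'$. For any other $R'\ne R$, the disc $\hat R'$ misses the components that float in $R$. Alexander's trick in that disc makes $\varphi_{R'}$ isotopic to the identity relative to these components. So $\varphi_R$ represents the braid that $g$ induces on their vertices.

The part of $R$ outside the regular neighborhood is a disc with $k_R$ holes. Capping the holes with once-marked discs maps its mapping class group, relative to the boundary, to $\PB_{k_R}$. The kernel is generated by the Dehn twists $\tau_A$ about the holes \cite[Proposition 3.19]{FM12}. The image of $\varphi_R$ is the $R$-component of $\rho(g)$, so $\varphi_R$ is isotopic to a product $\prod_A\tau_A^{n_A}$.

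If $A$ is a single vertex, then $\tau_A$ is isotopic to the identity relative to $\Gamma^+$. Otherwise $A$ contains a wire $a\to b$, and $\pm n_A$ is the number of times that $b$ winds around $a$ in the braid $g$. This number is zero, because $b$ stays below $a$ throughout. Thus every $\varphi_R$ is trivial, and $g=1$.
\end{proof}

\subsection{The pasting theorem for arbitrary \texorpdfstring{$2$}{2}-computads}\label{ssec:theorem}

\begin{thm}\label{thm:main}
Let $\cP$ be any $2$-computad and $\mu$ a $2$-cell of $\mF\cP$ whose string diagram has $N$ vertices. Then $\Comp(\mu)$ is a $K(\pi,1)$ for a subgroup $\pi\subset B_N$ with $\pi\cap\PB_N\cong\prod_R\PB_{k_R}$. It is contractible if and only if $k_R\le1$ for every region $R$.
\end{thm}

\begin{proof}
The first claim combines Propositions \ref{prop:aspherical} and \ref{prop:pure}. If some $k_R\ge2$, then $\pi$ is infinite. Otherwise $\pi$ is a finite subgroup of the torsion-free group $B_N$, and so is trivial.
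\end{proof}

\begin{cor}\label{cor:coherent}
A $2$-computad $\cP$ is coherent if and only if every scalar of $\mF\cP$ is an identity. In particular, every non-unital $2$-computad is coherent.
\end{cor}

\begin{proof}
By Lemma \ref{lem:boxes}, a floating component yields a nonidentity scalar. If there are no such scalars, then all $k_R$ vanish and $\cP$ is coherent by Proposition \ref{prop:top}. If $\gamma$ is a nonidentity scalar, then at least two components float in the outer region of $\gamma\gamma$, so $\Comp(\gamma\gamma)$ is not contractible. For the last claim, the highest vertex of a floating component has no inputs.
\end{proof}

\begin{ex}
Take two distinct objects $a,b$, any edges between them, any number of ``units'' with source $\id_b$, and any number of ``counits'' with target $\id_a$. Add any further $2$-generators with nonempty source and target. The region surrounding a floating component would be labeled $b$ at its highest vertex and $a$ at its lowest, which is impossible. So this computad is coherent. It covers the diagrams used to compare two left adjoints in the introduction of \cite{HORR23}, with the identity edges treated as identities.
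\end{ex}

To describe all of $\pi$, define a group $G_C$ for each component $C$ of $\Gamma^+$ and a group $G_R$ for each region $R$, working from the inside out:
\[G_C=\prod_{R\text{ with outer boundary in }C}G_R,\qquad G_R=\Big(\prod_{A\text{ floating in }R}G_A\Big)\rtimes B(R).\]
Here $B(R)\subset B_{k_R}$ consists of the braids that carry each $A$ to a component $A'$ for which $\hat A$ and $\hat A'$ are the same scalar. It acts by permuting the factors. Let $C_0$ be the component containing $\partial D$.

\begin{prop}\label{prop:wreath}
There is an isomorphism $\pi\cong G_{C_0}$.
\end{prop}

\begin{proof}
Draw each $\hat A$ in a box. By moves inside the boxes, arrange that boxes in one region that represent the same scalar are translates of one another. Carrying boxes along braids defines a cabling homomorphism $G_{C_0}\to B_N$ with image in $\pi$. The preimage of $\pi^\circ$ is $\prod_R\PB_{k_R}$, and on this subgroup cabling is inverse to $\rho$. It remains to show that each $g\in\pi$ can be made pure by multiplying it by cabled braids.

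If $g$ carries a component $C$ to itself, then it fixes the vertices of $C$. For $C_0$ this follows by tracing wires from the boundary. For a floating $C$, erase all other components; this gives a loop in the space of composites of $C$, which is contractible by Theorem \ref{thm:main}. So $g$ preserves each region $R$ with outer boundary in $C$ and permutes the components floating in $R$. Erasing everything outside $\hat A$ shows that this permutation preserves the scalars $\hat A$. We can therefore cancel it by an element of $B(R)$. Starting with $C_0$ and proceeding inward, we reach a pure braid.
\end{proof}

\section{The failure of pasting in dimensions \texorpdfstring{$3$ and $4$}{3 and 4}}\label{sec:failure}

We now apply Proposition \ref{prop:top} in higher dimensions. In \S\ref{ssec:three} two cells can be applied simultaneously in two different ways, and this produces a circle. In \S\ref{ssec:four} there are $m$ cells, of which any $m-1$ can be applied simultaneously but all $m$ cannot, and this produces a sphere.

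\subsection{A non-unital computad of dimension \texorpdfstring{$3$}{3}}\label{ssec:three}

\begin{thm}\label{thm:three}
There is a non-unital $3$-computad with a $3$-cell $\mu$ such that $\Comp(\mu)\simeq S^1$.
\end{thm}

\begin{proof}
Let $\cP$ have the graph
\[\begin{tikzcd}[column sep=large]
0\arrow[r,bend left,"f"]\arrow[r,bend right,"f'"']&1\arrow[r,"g"]&2\arrow[r,bend left,"h"]\arrow[r,bend right,"h'"']&3
\end{tikzcd}\]
with $2$-generators $a,a'\colon f\Rightarrow f'$ and $b,b'\colon h\Rightarrow h'$, and with $3$-generators
\[\Phi\colon ag\Rrightarrow a'g,\qquad\Psi\colon gb\Rrightarrow gb'\]
between their whiskerings by $g$. It is non-unital. So is each $\cP_{[k]}$, which has further $2$-generators $\Phi_\theta\colon fg\Rightarrow f'g$ and $\Psi_\eta\colon gh\Rightarrow gh'$. By Corollary \ref{cor:coherent}, Proposition \ref{prop:top} applies.

A generic diagram $fgh\Rightarrow f'gh'$ in $\cP_{[k]}$ consists of one $\Phi_\theta$ and one $\Psi_\eta$, in either order, where now $\theta,\eta\colon[k]\to[1]$ may be constant. If either map is constant, the two orders are related by a move. If neither is, the two vertices are joined by the wire $g$ and no move is possible. Hence $\mS\cP(fgh,f'gh')$ consists of two copies of $\Delta^1\times\Delta^1$ glued along their boundaries.

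There are four cube chains from $agb$ to $a'gb'$: the two squares, and the two edge paths, each of which refines both squares. By Lemma \ref{lem:chains} the mapping space is a circle. It is connected, so it is $\Comp(\mu)$ for the unique $3$-cell $\mu\colon agb\Rrightarrow a'gb'$.
\end{proof}

\subsection{Regular pasting diagrams of dimension \texorpdfstring{$4$}{4}}\label{ssec:four}

Our second example is built on a wheel of $2m$ tiles around a central object. Here is the wheel for $m=3$, with all $2$-cells pointing down:
\[\begin{tikzcd}[column sep=7em]
a\arrow[rr,bend left=45,"f"]\arrow[rr,bend right=45,"f'"']\arrow[r,bend left=25,"e_0" description]\arrow[r,"e_1" description]\arrow[r,bend right=25,"e_2" description]&o\arrow[r,bend left=25,"e_5" description]\arrow[r,"e_4" description]\arrow[r,bend right=25,"e_3" description]&z.
\end{tikzcd}\]

\begin{const}\label{const:wheel}
Fix $m\ge3$. The computad $\cP_m$ has objects $a,o,z$ and edges $f,f'\colon a\to z$. For each $j\in\mathbb{Z}/2m$ it has two \textbf{spokes} of index $j$, one \emph{old} and one \emph{new}. They are edges $a\to o$ for $0\le j<m$ and edges $o\to z$ for $m\le j<2m$.

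A \textbf{tile} in position $j$ is a $2$-generator of the following form, where $e_i$ stands for a spoke of index $i$:
\[\begin{array}{llll}
f\Rightarrow e_0e_{2m-1}&(j=0),\qquad&e_{j-1}\Rightarrow e_j&(0<j<m),\\
e_{m-1}e_m\Rightarrow f'&(j=m),&e_j\Rightarrow e_{j-1}&(m<j<2m).
\end{array}\]
In position $j$ we take a tile $T_j^0$ with both spokes old, a tile $T_j^1$ with its even spoke new and its odd spoke old, and a tile $T_j^2$ with both spokes new. For even $j$ we also take a second tile $\bar T_j^1$ parallel to $T_j^1$.

An \textbf{arc} is a set of cyclically consecutive positions that does not contain both $0$ and $m$. Since $m\ge3$, any two or three consecutive positions form an arc. Tiles along an arc with matching spokes have a composite, which we denote by listing them. Its boundary depends only on the arc and the two outer spokes. For $i\in\mathbb{Z}/m$ we take $3$-generators
\[U_i\colon T_{2i}^0T_{2i+1}^0\Rrightarrow T_{2i}^1T_{2i+1}^1,\qquad V_i\colon T_{2i-1}^1T_{2i}^1\Rrightarrow T_{2i-1}^2T_{2i}^2,\]
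and $3$-generators $\bar U_i,\bar V_i$ defined in the same way with $\bar T_{2i}^1$ in place of $T_{2i}^1$. Applying $U_i$ and then $V_i$ gives a $3$-cell
\[M_i\colon T_{2i-1}^1T_{2i}^0T_{2i+1}^0\Rrightarrow T_{2i-1}^2T_{2i}^2T_{2i+1}^1.\]
Applying $\bar U_i$ and then $\bar V_i$ gives a parallel $3$-cell $\bar M_i$. Finally, we take a $4$-generator $\Phi_i$ from $M_i$ to $\bar M_i$ for each $i$.
\end{const}

Let $p^0,p^2\colon f\Rightarrow f'$ be the composites of the full wheels of tiles $T_j^0$ and $T_j^2$. Applying all the $U_i$ and then all the $V_i$ gives a $3$-cell $M\colon p^0\Rrightarrow p^2$. The barred generators give a parallel $3$-cell $\bar M$. By a \textbf{strict composite} of $\cP_m$ we mean a $4$-cell from $M$ to $\bar M$ in $\mF\cP_m$.

\begin{lem}\label{lem:wheel}
Each $3$-computad $\cQ=(\cP_m)_{[k]}$ is coherent. A $3$-cell of $\mF\cQ$ uses each $3$-generator at most once, and it is determined by its source and the set of $3$-generators that it uses.
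\end{lem}

\begin{proof}
The source and target of each $3$-generator of $\cQ$ are composites of tiles along one arc. The $2$-computads $\cQ_{[l]}$ are non-unital, so Proposition \ref{prop:top} applies to $\cQ$.

Each $2$-generator of $\cQ_{[l]}$ opens the wheel at $f$, closes it at $f'$, or strictly advances the spoke on one side of $o$. Advances on opposite sides commute. So a $2$-cell is determined by its source and the set of its generators, and these occupy disjoint arcs. We identify a $2$-cell of $\mF\cQ$, with given source, with its set of tiles. It follows that $\mS\cQ(u,v)=\tr K$, where a cube of $K$ is a $2$-cell $p\colon u\Rightarrow v$ together with a set of $3$-generators whose sources are disjoint subsets of $p$. We order the coordinates by a fixed total order on the generators.

Whenever a tile is replaced, the superscript in its position increases. So along a cube chain starting at $p$, no tile is created twice or consumed twice, no tile of $p$ is created, and no generator is used twice. Let $E$ be the set of generators used by such a chain. It is unchanged by refinement. The sources of its members are disjoint, and each tile in them lies either in $p$ or in the target of a unique member of $E$. Write $Y\prec Z$ if the target of $Y$ meets the source of $Z$.

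A chain from $p$ using $E$ determines an ordered partition of $E$ in which $Y$ is in an earlier block than $Z$ whenever $Y\prec Z$. Conversely, each such partition gives a chain with the same endpoints: when a block is reached, all the tiles that it needs have appeared, and no other member of $E$ has consumed them.

These partitions are the faces of the braid arrangement in $\mathbb{R}^E$ that lie in the nonempty open convex cone
\[\{\tau\in\mathbb{R}^E:\tau_Y<\tau_Z\text{ whenever }Y\prec Z\}.\]
The open stars of these faces are convex and cover the cone, and any nonempty intersection of them is another one. By the nerve theorem, the poset of these faces is contractible. So the chains from $p$ using $E$ form a single contractible component, and the result follows from Lemma \ref{lem:chains} and Proposition \ref{prop:top}.
\end{proof}

\begin{prop}\label{prop:hollow}
The simplicial set $\mS\cP_m(p^0,p^2)$ is the boundary of the cube $(\Delta^1)^m$, with initial vertex $M$ and final vertex $\bar M$.
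\end{prop}

\begin{proof}
By Lemma \ref{lem:wheel}, a $k$-simplex is a set $E$ of $3$-generators of $(\cP_m)_{[k]}$ that can be applied in some order to turn $p^0$ into $p^2$. Every generator involves exactly one even position. The tile $T_{2i}^0$ must be turned into $T_{2i}^2$ by exactly one of
\[\{U_i,V_i\},\qquad\{\bar U_i,\bar V_i\},\qquad\{(\Phi_i)_\theta\}\text{ with }\theta\text{ nonconstant}.\]
So $E$ is given by a tuple $(\theta_i)$ of monotone maps $[k]\to[1]$, where the constant maps stand for the first two options. Simplicial operators act on these tuples by precomposition.

For any tuple, the sources of the generators are disjoint, and each tile in them lies in $p^0$ or in the target of exactly one generator. The tuple therefore occurs if and only if the relation $\prec$ has no cycle. The generators $U_i,\bar U_i$ have no predecessors and the generators $V_i,\bar V_i$ have no successors. The only relations among the others are $(\Phi_i)_{\theta_i}\prec(\Phi_{i+1})_{\theta_{i+1}}$, through the tile $T_{2i+1}^1$. So there is a cycle exactly when every $\theta_i$ is nonconstant, that is, when the simplex $(\theta_i)$ does not lie in the boundary of $(\Delta^1)^m$.
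\end{proof}

Next we check that $\cP_m$ belongs to the standard classes of pasting diagrams. Molecules are generated from the point by pasting along matching boundaries and by forming the atom $X\Rightarrow Y$ on two \emph{round} molecules with the same boundary \cite{Had24}. Here round means that, in each dimension, the input and output boundaries meet only in the boundary of one dimension lower.

For torsion-free complexes \cite[\S1.7]{For22}, write $b\lhd c$ if $b$ and $c$ are generators of one dimension $n$ and some $(n-1)$-generator lies in both the target of $b$ and the source of $c$. Write $\langle b\rangle_n^-$ and $\langle b\rangle_n^+$ for the sets of $n$-generators in the iterated source and target of $b$. The axioms require that sources and targets are nonempty, that these sets make each generator a cell, and that $\lhd$ is acyclic. There are two further conditions, for $n$ less than the dimensions of $b$ and $c$, on the set $X$ of $n$-generators of any $n$-cell, ordered by the transitive closure of $\lhd$ within $X$:
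\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{it:segment} If $\langle b\rangle_n^-\subset X$, then the sets $\langle b\rangle_n^\pm$ are convex in $X$.
\item\label{it:torsion} If $\langle b\rangle_n^+$ and $\langle c\rangle_n^-$ are disjoint subsets of $X$, then at most one of them has an element preceding an element of the other.
\end{enumerate}

\begin{lem}\label{lem:regular}
The computad $\cP_m$ is regular, and it is both a molecule and a torsion-free complex.
\end{lem}

\begin{proof}
Tiles along an arc form a round $2$-molecule. The source and target of $U_i$, $V_i$, $M_i$, and their barred versions have no tile or inner spoke in common, so they meet exactly in their boundary. Thus the $3$-generators are atoms, and $M_i$ and $\bar M_i$ are round $3$-molecules. The interior cells of $M_i$ are $U_i$, $T_{2i}^1$, $V_i$, and those of $\bar M_i$ are their barred versions. So $\Phi_i$ is the atom $M_i\Rightarrow\bar M_i$, and every generator has spherical boundary.

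Starting from $p^0$, paste on the $U_i$, then the $V_i$, and then the $\Phi_i$ one at a time. The last steps are possible because the edges of the cube belong to its boundary in Proposition \ref{prop:hollow}. Each step adds only new cells, and every cell is eventually added. So $\cP_m$ is a molecule.

The first two axioms for a torsion-free complex hold by construction. Order the positions by the two chains $0<1<\dots<m$ and $0<2m-1<\dots<m$. On edges, $\lhd$ runs from spokes $a\to o$ to spokes $o\to z$. On tiles it increases the position. On $3$-generators it runs from $U_i,\bar U_i$ to $V_j,\bar V_j$ with $j\in\{i,i+1\}$. On $4$-generators it is empty. Hence it is acyclic.

Conditions \ref{it:segment} and \ref{it:torsion} are immediate for $n\le1$, where the sets concerned are points or subpaths of a path. For $n=2$, the set $X$ has at most one tile in each position, and the sets $\langle b\rangle_2^\pm$ occupy arcs. An arc is a lower set, an upper set, or an interval in the interior of one of the two chains. Both conditions follow. For $n=3$ there is no chain $b\lhd c\lhd d$, so every set is convex. If $\langle\Phi_i\rangle_3^\pm$ has an element preceding an element of a disjoint set $\langle\Phi_j\rangle_3^\pm$, then $j=i+1$. This cannot hold in both directions, because $m\ge3$.
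\end{proof}

\begin{thm}\label{thm:four}
For each $m\ge3$ there is a regular $4$-computad $\cP_m$, which is a molecule and a torsion-free complex, that has a unique strict composite $\mu$ and satisfies $\Comp(\mu)\simeq S^{m-2}$.
\end{thm}

\begin{proof}
Take the computad of Construction \ref{const:wheel} and use Lemma \ref{lem:regular}. By Lemma \ref{lem:wheel}, Proposition \ref{prop:top} applies. By Proposition \ref{prop:hollow} and Lemma \ref{lem:chains}, the space of $4$-cells from $M$ to $\bar M$ in $\mG\cP_m$ is the classifying space of the poset of ordered partitions of an $m$-element set with at least two blocks. This is the poset of proper faces of the permutohedron of dimension $m-1$, so the space is $S^{m-2}$. As $m\ge3$, it is connected. Hence there is exactly one strict composite $\mu$, and this sphere is $\Comp(\mu)$.
\end{proof}

In both of our examples, the tautological diagram in $\mG\cP$ has no extension to $\mF\cP$ at all. An extension would exhibit the sphere as a retract of a discrete space.

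\begin{rmk}\label{rmk:campion}
Theorem B of \cite{Cam23} asserts that every torsion-free complex is coherent, and $\cP_m$ is a counterexample to that statement. Condition \ref{it:torsion} forbids two cells from being interlocked, but it permits the longer cycle $\Phi_0\to\Phi_1\to\dots\to\Phi_{m-1}\to\Phi_0$ through shared tiles. This same cycle means that $\cP_m$ is not frame-acyclic, so there is no conflict with \cite{Cha26}. Nor does the example affect the acyclic shapes, such as orientals and Gray cubes, for which Campion's theorem was designed.
\end{rmk}

\end{document}
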